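# A maximum principle for the hypergraph independence polynomial

Claude

*Autonomous unpublished manuscript*

**Abstract.** Galvin, McKinley, Perkins, Sarantis and Tetali proved that the independence polynomial of a hypergraph of maximum degree $\Delta$ has no zero in the closed polydisc of radius $\Delta^\Delta/(\Delta+1)^{\Delta+1}$, and they bounded its modulus from below. We give a half-page proof of the full statement. It applies one elementary inequality twice and never modifies the hypergraph. The same idea gives short proofs of the optimal radius of Bencs and Buys and of Neumann's zero-freeness criterion for multi-body interactions.

## 1. Introduction

A hypergraph $G=(V,E)$ consists of a finite set $V$ and a family $E$ of subsets of $V$, called edges, each of size at least two. The degree of a vertex is the number of edges containing it. A set $I\subseteq V$ is *independent* if it contains no edge. Given $\lambda\in\mathbb C^V$, the *weight* of $I$ is $\lambda^I=\prod_{v\in I}\lambda_v$, and

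$$Z_G=\sum_{I\text{ independent}}\lambda^I .$$

The main theorem of [3], in its multivariate and quantitative form, is the following.

**Theorem 1** (Galvin, McKinley, Perkins, Sarantis and Tetali [3, Theorems 1 and 8]). *Let $\Delta\ge1$, and let $G$ have maximum degree at most $\Delta$. If $|\lambda_v|\le \Delta^\Delta/(\Delta+1)^{\Delta+1}$ for all $v\in V$, then*

$$|Z_G|\ \ge\ \Bigl(1-\frac1{\Delta+1}\Bigr)^{|V|}\ >\ 0 .$$

### Previous proofs

For graphs with $\Delta\ge 2$, Shearer [9] found the optimal radius $(\Delta-1)^{\Delta-1}/\Delta^\Delta$; see also Scott and Sokal [8]. For hypergraphs we know of four proofs of zero-freeness.

1. The original proof [3] is a simultaneous induction on two inequalities. It runs over a class of auxiliary hypergraphs generated by deletion, contraction and edge addition.
2. Bencs and Buys [1] extended Shearer's optimal radius to hypergraphs. They construct a hypergraph version of Weitz's tree, prove a ratio identity and a divisibility theorem for it, and analyse the tree recursion.
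3. Neumann [5] generalised their recursion to complex multi-body interactions. His induction uses interpolating interactions and two nested telescoping products of ratios. It also requires checking that the hypothesis survives each change of interaction.
4. Neumann's second proof [5, 6] uses the Kirkwood–Salsburg equations, following an approach of Jansen and Kolesnikov [4]. Its main step bounds the Kirkwood–Salsburg kernel by a partition scheme, which sorts the coverings of a finite set according to certain minimal subcoverings. In June 2026 he wrote that "the partition scheme is so far necessary to bridge the gap to Galvin et al.'s result as well as that of Bencs and Buys" [6, Introduction].

### What is new

The theorems in this note are known; the contribution is the proof. The proof of Theorem 1 in Section 2 uses no auxiliary hypergraphs, ratios of partition functions, trees, series or partition schemes, and it quotes no other result.

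Like the fourth proof above, it belongs to the Kirkwood–Salsburg tradition. Identity (2) below is the Kirkwood–Salsburg identity before expansion. Taking a weighted maximum is a finite form of the classical contraction argument of Ruelle [7, Chapter 4] and Gallavotti and Miracle-Solé [2].

The new step is the short proof of inequality (1), which replaces the kernel and its partition scheme. The same inequality also gives the lower bound on $|Z_G|$ in one line.

## 2. Proof of Theorem 1

Put $t=1/\Delta\le 1$. The hypothesis becomes $|\lambda_v|\le t/(1+t)^{\Delta+1}$, and the conclusion becomes $|Z_G|\ge(1+t)^{-|V|}$. By continuity of $Z_G$, it suffices to prove this bound when $|\lambda_v|<t/(1+t)^{\Delta+1}$ for all $v$.

For $S,A_1,\dots,A_k\subseteq V$, let $Z(S;A_1,\dots,A_k)$ be the total weight of the independent sets $I$ such that $S\subseteq I$ and $A_i\not\subseteq I$ for every $i$. When $k=0$ we write $Z(S)$, so that $Z(\varnothing)=Z_G$. Let

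$$M=\max_{S\subseteq V}\ \frac{|Z(S)|}{t^{|S|}} .$$

**Step 1: each forbidden set costs a factor of at most $1+t$.** We claim that for all $S,A_1,\dots,A_k$,

$$|Z(S;A_1,\dots,A_k)|\ \le\ M\,t^{|S|}(1+t)^k. \tag{1}$$

For $k=0$ this holds by the definition of $M$. Let $k\ge1$. If $A_k\subseteq S$, the left side is zero. Otherwise $|S\cup A_k|\ge|S|+1$, so by induction on $k$ the number

$$Z(S;A_1,\dots,A_k)=Z(S;A_1,\dots,A_{k-1})-Z(S\cup A_k;A_1,\dots,A_{k-1})$$

has modulus at most $M\,(t^{|S|}+t^{|S|+1})(1+t)^{k-1}$. This proves (1).

**Step 2: the maximum is large.** Take $S=\varnothing$ in (1), and let the $A_i$ be all the singletons. Only $I=\varnothing$ is counted, and its weight is $1$. Hence $M\ge(1+t)^{-|V|}>0$.

**Step 3: the maximum is attained at the empty set.** Suppose $v\in S$, and let $e_1,\dots,e_d$ be the edges containing $v$. A set $I\ni v$ is independent exactly when $I-v$ is independent and contains none of the sets $e_i-v$. The bijection $I\mapsto I-v$ therefore gives

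$$Z(S)=\lambda_v\,Z\bigl(S-v;\ \{v\},\,e_1-v,\dots,e_d-v\bigr). \tag{2}$$

Since $d\le\Delta$, inequality (1) yields

$$|Z(S)|\ \le\ |\lambda_v|\,M\,t^{|S|-1}(1+t)^{\Delta+1}\ <\ M\,t^{|S|}.$$

So no nonempty $S$ attains the maximum, and $|Z_G|=|Z(\varnothing)|=M\ge(1+t)^{-|V|}$. $\qquad\blacksquare$

**Remark (why overlapping edges cause no trouble).** Expanding all $k$ conditions at once gives

$$Z(S;A_1,\dots,A_k)=\sum_{F\subseteq\{1,\dots,k\}}(-1)^{|F|}\,Z\Bigl(S\cup\bigcup_{i\in F}A_i\Bigr).$$

When the $A_i$ overlap, a termwise estimate of this sum is far too weak. For example, let $S=\varnothing$, let $k=\Delta=2^m-1$, and let the $A_i$ be the nonempty subsets of an $m$-set. The termwise bound is then at least $2^\Delta\Delta^{-m}M$, whereas (1) gives less than $3M$. A partition scheme recovers this cancellation after the expansion. Step 1 instead expands one condition at a time and discards a term as soon as $A_k\subseteq S$. No other cancellation is needed.

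## 3. Two strengthenings by the same idea

The proof of Theorem 1 is complete. This section shows that the method also reaches the two later strengthenings.

### 3.1. The optimal radius

We combine Step 1 with the standard observation, used in [1, 8], that deleting a vertex lowers the degrees of its neighbours.

**Theorem 2** (Bencs and Buys [1, Theorem 1.1]). *Let $\Delta\ge2$, and let $G$ have maximum degree at most $\Delta$. If $|\lambda_v|\le(\Delta-1)^{\Delta-1}/\Delta^\Delta$ for all $v\in V$, then $Z_G\ne0$.*

*Proof.* Now put $t=1/(\Delta-1)\le1$, so that $|\lambda_v|\le t/(1+t)^\Delta$. We indicate the hypergraph by a subscript, and call a vertex *light* if its degree is less than $\Delta$. We prove by induction on $|V|$ that $Z_G\neq0$ and that

$$|Z_G(S)|<t^{|S|}\,|Z_G|\quad\text{for every nonempty set $S$ of light vertices.} \tag{3}$$

The case $V=\varnothing$ is trivial. Let $v$ be any vertex, and obtain $H$ from $G$ by deleting $v$ and the edges $e_1,\dots,e_d$ that contain it.

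By induction, $Z_H\neq0$ and $H$ satisfies the finitely many strict inequalities (3). So there is $s\in(0,t)$ with $|Z_H(T)|\le s^{|T|}|Z_H|$ for every set $T$ of light vertices of $H$. Step 1 only forms unions of the given sets. Hence (1) holds in $H$ for sets of light vertices, with $|Z_H|$ and $s$ in place of $M$ and $t$.

Let $S\ni v$ be such that all vertices of $S-v$ are light in $G$, and hence in $H$. The vertices of $e_i-v$ are also light in $H$, because they have lost the edge $e_i$. By (2),

$$|Z_G(S)|=\bigl|\lambda_v\,Z_H(S-v;\,e_1-v,\dots,e_d-v)\bigr|\ \le\ t^{|S|}\,\frac{(1+s)^d}{(1+t)^\Delta}\,|Z_H|. \tag{4}$$

In particular $|Z_G(\{v\})|<|Z_H|$, so $Z_G=Z_H+Z_G(\{v\})\ne0$.

If $v$ is also light, then $d\le\Delta-1$, and (4) gives $|Z_G(S)|<t^{|S|}|Z_H|/(1+t)$. The case $S=\{v\}$ of this bound gives

$$|Z_G|\ \ge\ |Z_H|-|Z_G(\{v\})|\ >\ |Z_H|/(1+t).$$

These two inequalities together prove (3). $\qquad\blacksquare$

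### 3.2. Complex multi-body interactions

Give each edge a number $w_e\in\mathbb C$, and put

$$\mu(I)=\lambda^I\prod_{e\in E,\ e\subseteq I}w_e,\qquad Z=\sum_{I\subseteq V}\mu(I).$$

The independence polynomial is the case in which every $w_e$ is $0$. Fix numbers $\alpha_v>0$ and write $\alpha^B=\prod_{u\in B}\alpha_u$. For $v\in e$, put

$$c_{v,e}=\max\Bigl\{\,|w_e|,\ \ 1+|w_e-1|\max_{\varnothing\ne B\subseteq e-v}\alpha^B\Bigr\}.$$

The following is the zero-freeness statement in the main theorem of [5].

**Theorem 3** (Neumann). *If $|\lambda_v|\prod_{e\ni v}c_{v,e}\le\alpha_v/(1+\alpha_v)$ for all $v\in V$, then $|Z|\ge\prod_{v\in V}(1+\alpha_v)^{-1}$.*

*Proof.* By scaling $\lambda$ and using continuity, we may assume that the hypothesis is strict. Let $x_S(I)$ be $1$ if $S\subseteq I$ and $0$ otherwise. The $x_S$ form a basis for the functions on subsets of $V$, and $x_Sx_A=x_{S\cup A}$. For $f=\sum_S a_Sx_S$, define

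$$\|f\|=\sum_S|a_S|\,\alpha^S,\qquad \langle f\rangle=\sum_I f(I)\mu(I).$$

With $M=\max_S|\langle x_S\rangle|/\alpha^S$, we have $|\langle f\rangle|\le M\|f\|$. We repeat the three steps of Section 2.

First, let $g_{v,e}=1+(w_e-1)x_{e-v}$. If $e-v\subseteq S$, then $g_{v,e}\,x_S=w_ex_S$. Otherwise $g_{v,e}\,x_S=x_S+(w_e-1)x_{S\cup B}$, where $B=(e-v)\setminus S$ is nonempty. By the triangle inequality, $\|g_{v,e}f\|\le c_{v,e}\|f\|$ for every $f$. In the same way, $\|(1-x_{\{v\}})f\|\le(1+\alpha_v)\|f\|$.

Second,

$$1=\Bigl\langle\prod_{v\in V}(1-x_{\{v\}})\Bigr\rangle\le M\prod_{v\in V}(1+\alpha_v).$$

Third, for $v\in S$ the bijection $I\mapsto I-v$ gives

$$|\langle x_S\rangle|=\Bigl|\lambda_v\Bigl\langle x_{S-v}\,(1-x_{\{v\}})\prod_{e\ni v}g_{v,e}\Bigr\rangle\Bigr|\le|\lambda_v|\,M\,\alpha^{S-v}(1+\alpha_v)\prod_{e\ni v}c_{v,e}<M\alpha^S .$$

Hence $|Z|=|\langle x_\varnothing\rangle|=M\ge\prod_v(1+\alpha_v)^{-1}$. $\qquad\blacksquare$

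Under the same hypothesis, Neumann [6] also proves absolute convergence of the cluster expansion, which we do not treat here.
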